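# FINITE-TIME SINGULARITIES AND NON-UNIQUENESS FOR TWO-DIMENSIONAL MAGNETOVISCOELASTIC FLUIDS

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study a system on the two-dimensional torus which couples the Navier–Stokes equations, a diffusive equation for the deformation tensor and the Landau–Lifshitz–Gilbert equation. Its Struwe-like solutions are allowed to have singular times, but it was not known whether such times occur.

We prove that they do, for all values of the physical parameters and at energies arbitrarily close to that of one bubble. After any singularity the energy inequality no longer determines the solution, unless the magnetization has become constant in space. Moreover, smooth solutions with nearby data can converge to a continuation which is not the Struwe-like one. The same results hold for the Ericksen–Leslie system with the full Leslie stress and one Frank constant.

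The proofs use neither symmetry nor gluing. They combine a relative energy inequality between a bubbling solution and a smooth one with the fact that $SO(3)$ is not simply connected.

## 1. Introduction

The subject of this paper is the breakdown of smooth solutions to the following model of a magnetoviscoelastic fluid on $\mathbb T^2=\mathbb R^2/(2\pi\mathbb Z)^2$:

$$
\begin{cases}
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p=-\operatorname{div}\big(\nabla M\odot\nabla M-W'(F)F^\top\big)+\mu_0\nabla^\top H_{\rm ext}\,M,\\
\partial_tF+u\cdot\nabla F-\nabla u\,F=\kappa\Delta F,\\
\partial_tM+u\cdot\nabla M=-\beta\,M\wedge H_{\rm eff}-\alpha\,M\wedge(M\wedge H_{\rm eff}),\\
\operatorname{div}u=0,\qquad \operatorname{div}F^\top=0,\qquad |M|=1 .
\end{cases}\tag{1.1}
$$

The unknowns are the velocity $u$, the pressure $p$, the deformation tensor $F$ and the magnetization $M\in\mathbb S^2$. Here $(\nabla M\odot\nabla M)_{ij}=\partial_iM\cdot\partial_jM$ and $H_{\rm eff}=\Delta M+\mu_0H_{\rm ext}-\psi'(M)$. The constants $\nu,\kappa,\alpha>0$ and $\beta\in\mathbb R$ are arbitrary.

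We take $H_{\rm ext}$ and $W$ smooth, and otherwise keep the hypotheses of [9]. Thus $\psi$ is an even non-negative quadratic polynomial, and $W$ is convex, frame indifferent and of quadratic growth. Moreover $W'(0)=0$, and both $W''(A)$ and $W'(A)-\chi_0A$ are bounded, for some $\chi_0>0$.

In parallel we treat the Ericksen–Leslie system with one Frank constant. Writing $\tau(M)=\Delta M+|\nabla M|^2M$, it reads

$$
\begin{cases}
\partial_tu+u\cdot\nabla u+\nabla p=\operatorname{div}(\sigma^L-\nabla M\odot\nabla M),\qquad \operatorname{div}u=0,\\
\gamma_1\mathring M+\gamma_2\big(AM-(M\cdot AM)M\big)=\tau(M),\qquad |M|=1 .
\end{cases}\tag{1.2}
$$

The matrices $A$ and $\Omega$ are the symmetric and skew parts of $\nabla u=(\partial_ju_i)$, extended by zeros to size $3\times3$, and $\mathring M=\partial_tM+u\cdot\nabla M-\Omega M$. The Leslie stress $\sigma^L$ is the upper left $2\times2$ block of

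$$\alpha_1(M\cdot AM)M\otimes M+\alpha_2\mathring M\otimes M+\alpha_3M\otimes\mathring M+\alpha_4A+\alpha_5AM\otimes M+\alpha_6M\otimes AM .$$

We impose the usual conditions $\gamma_1=\alpha_3-\alpha_2>0$, $\gamma_2=\alpha_6-\alpha_5=\alpha_2+\alpha_3$, $\alpha_4>0$, and

$$\beta_1:=\alpha_1+\gamma_2^2/\gamma_1\ge0,\qquad \beta_3:=\alpha_5+\alpha_6-\gamma_2^2/\gamma_1\ge0 .$$

When dealing with (1.2) we set $F$, $W$, $\psi$ and $H_{\rm ext}$ equal to zero.

### 1.1. The models and related works

System (1.1) was derived in [2]. For large data of finite energy, De Anna, Kortum and Schlömerkemper [9] constructed a global solution with finitely many singular times in each bounded interval, following Struwe's theory of the harmonic map flow [19]. They proved its uniqueness among solutions with $\nabla^2M$ square integrable to the right of the initial time and of each singular time. For liquid crystals the corresponding theory is in [11, 12, 17, 18, 23]. These works leave two questions open. Do singular times occur? And does the energy inequality suffice to select the Struwe-like solution?

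For the harmonic map flow, Chang, Ding and Ye [7] proved blow-up by symmetry and the maximum principle. Non-uniqueness through *reverse bubbling* was found by Bertsch, Dal Passo and van der Hout [4] and by Topping [20]. These symmetric examples also solve the simplified liquid crystal system in a disc, with the fluid at rest. This reduction is lost in the presence of precession or of a general Leslie stress.

Without symmetry, the known constructions rely on gluing. Dávila, del Pino and Wei [8] obtained blow-up and reverse bubbling for the harmonic map flow. Wei, Zhang and Zhou [25] obtained blow-up for the Landau–Lifshitz–Gilbert equation without a fluid. Lai, Lin, Wang, Wei and Zhou [16] treated the simplified liquid crystal system when the coupling constant is small. To our knowledge, no singular solution was known for (1.1) with precession, or for the planar system (1.2) with a general Leslie stress.

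### 1.2. Main results

A *state* is a triple $U=(u,F,M)$ which satisfies the constraints in (1.1). We write $\|\cdot\|$ for the norm of $L^2(\mathbb T^2)$, and $\|U\|_k$ for the norm of $H^k\times H^k\times H^{k+1}$. The energy and the dissipation of (1.1) are

$$E=\int \tfrac12|u|^2+W(F)+\tfrac12|\nabla M|^2+\psi(M)-\mu_0H_{\rm ext}\cdot M,$$

$$D=\int\nu|\nabla u|^2+\kappa\nabla F:\nabla W'(F)+\alpha|M\wedge H_{\rm eff}|^2 .$$

For (1.2) the dissipation is $D=\int\beta_1(M\cdot AM)^2+\alpha_4|A|^2+\beta_3|AM|^2+\gamma_1^{-1}|\tau(M)|^2$.

**Definition 1.1.** A *Leray–Hopf solution* is a distributional solution which is weakly continuous in time with values in $L^2\times L^2\times H^1$, has $\nabla u$, $\nabla F$ and $\tau(M)$ square integrable on bounded time intervals, and satisfies

$$E(t)+\int_0^tD\le E(0)-\mu_0\int_0^t\!\!\int\partial_tH_{\rm ext}\cdot M\qquad\text{for all }t\ge0. \tag{1.3}$$

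Our data are obtained by attaching a small bubble to a smooth map $N:\mathbb T^2\to\mathbb S^2$. Set

$$\Psi(N)=\partial_1N+N\wedge\partial_2N,\qquad Q(y)=\frac{(2y_1,\,-2y_2,\,|y|^2-1)}{1+|y|^2}.$$

Suppose that $\Psi(N)(x_0)\ne0$. Choose a smooth frame $R:B_3(x_0)\to SO(3)$ such that $Re_3=N$ and $R(x_0)e_1$ is a positive multiple of $\Psi(N)(x_0)$. If $\Psi(N)$ vanishes nowhere, we always use the global frame determined by $Re_3=N$ and $Re_1=\Psi(N)/|\Psi(N)|$.

Let $O_\omega$ be the rotation by the angle $\omega$ about $e_3$. Let $\zeta\in C_c^\infty(B_2(x_0);[0,1])$ equal $1$ on $B_1(x_0)$. We define the smooth map

$$M^{\lambda,\omega}(x)=R(x)\,O_\omega\,Q\Big(\frac{x-x_0}{\lambda\zeta(x)}\Big)\ \text{ where }\zeta>0,\qquad M^{\lambda,\omega}=N\ \text{ elsewhere}. \tag{1.4}$$

All the following statements hold for both (1.1) and (1.2).

**Theorem 1.2 (Blow-up).** *Let $V_*=(v_*,G_*,N_*)$ be a smooth state such that $\Psi(N_*)$ vanishes nowhere. Let $x_0\in\mathbb T^2$ and $T>0$. For every sufficiently small $\lambda$, the loop*

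$$\omega\mapsto(v_*,G_*,M^{\lambda,\omega}),\qquad\omega\in\mathbb R/2\pi\mathbb Z,$$

*built on $N_*$ contains a datum whose smooth solution blows up before time $T$. The same is true for every continuous loop of smooth states which is sufficiently close to this one in the norm $\|\cdot\|_0$.*

For example, $N_*$ can be any spin spiral $(\varepsilon\cos x_1,\varepsilon\sin x_1,\sqrt{1-\varepsilon^2})$ with $0<\varepsilon\le1$.

**Corollary 1.3 (Sharp threshold).** *Let $H_{\rm ext}=0$, $\psi=0$ and $W(0)=0$. Smooth data with $E<4\pi$ generate global smooth solutions. For all $\varepsilon,T>0$ there are smooth data with $E<4\pi+\varepsilon$ whose solution blows up before time $T$.*

**Theorem 1.4 (Non-uniqueness after a singularity).**

(i) *Let $V=(v,G,N)$ be a smooth solution near a time $t_0$, and let $\nabla N(t_0,x_0)\neq0$. There is a smooth solution $U$ with finite total dissipation on some interval $(t_0,t_0+T]$ such that, as $t\downarrow t_0$,*

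$$U(t)\to V(t_0)\ \text{ in }L^2,\qquad |\nabla M(t)|^2\rightharpoonup|\nabla N(t_0)|^2+8\pi\delta_{x_0}.$$

(ii) *Suppose that the Struwe-like solution of a smooth datum has a singular time $T_1$, and that its magnetization is non-constant in space at some later time. Then this datum admits a continuum of Leray–Hopf solutions.*

**Theorem 1.5 (The Struwe-like continuation is unstable).** *For every $\varepsilon>0$ there are $T>0$ and smooth states $U_0^j\to U_0$ in $C^\infty$ with the following properties.*

(i) *The Struwe-like solution $U^S$ with datum $U_0$ has a singular time in $(0,T/2]$.*

(ii) *The solutions with data $U_0^j$ are smooth on $[0,T]$. They converge in $L^2((0,T)\times\mathbb T^2)$ to a Leray–Hopf solution $\widehat U$ with datum $U_0$.*

(iii) *On $[3T/4,T]$ the solution $\widehat U$ is smooth, and its energy exceeds that of $U^S$ by at least $4\pi-\varepsilon$.*

**Remark 1.6.** The regularity condition in the uniqueness theorem of [9] therefore cannot be replaced by (1.3), even for smooth data. After a rescaling of time, the choice $F=0$, $\beta=0$, $\nu=\alpha=\epsilon_0^{-1/2}$ gives the equations of [16] with an arbitrary coupling constant $\epsilon_0$.

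**Remark 1.7.** In contrast with gluing, our method gives no blow-up rate. Van den Berg and Williams [22] predicted that a collapsing bubble generically turns around and expands again. This picture guides our proof, and Theorem 1.5 exhibits unstable singularities. We do not prove that all singularities are unstable.

The main difficulty is that a bubble of size $\lambda$ interacts with its background through an energy of order $\lambda$, and $\lambda$ may be arbitrarily small compared with every other error. We compare the bubbling solution with a smooth solution, and we repeatedly replace the latter by a better one. Only the dissipative structure is used, so precession and stretching cause no additional difficulty.

Several ingredients come from earlier work. The repulsion between a bubble and a background of the opposite orientation, and the identity (2.4) behind it, are due to Topping [21]. The rigidity of degree one maps is due to Bernand-Mantel, Muratov and Simon [3]. The first-order interaction energy goes back to Brezis and Coron [5]. The use of topology near a non-compact critical level is in the spirit of Bahri and Coron [1].

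Section 2 collects known results. Theorem 1.2 is proved in Section 3, and the remaining statements in Section 4. The proofs of the static lemmata are postponed to Section 5, and that of the relative energy inequality to Section 6.

## 2. Energy and bubble toolbox

Both systems consist of the constraints, the equation for $F$, and

$$
\begin{aligned}
\partial_tu+u\cdot\nabla u+\nabla p&=\operatorname{div}\big(\mathsf C(M)\nabla u-\mathsf B(M)^*\tau(M)-\nabla M\odot\nabla M+W'(F)F^\top\big)+g(t,x,M),\\
\partial_tM+u\cdot\nabla M&=Y_M:=\alpha\tau(M)-\beta M\wedge\tau(M)+\mathsf B(M)\nabla u+b(t,x,M).
\end{aligned}\tag{2.1}
$$

All coefficients are smooth and $Y_M\perp M$. Furthermore, $\int\mathsf C(M)\nabla w:\nabla w\ge c\|\nabla w\|^2$ whenever $\operatorname{div}w=0$.

For (1.1) one has $\mathsf B=0$ and $\mathsf C=\nu$. For (1.2), eliminating $\mathring M$ gives $\alpha=1/\gamma_1$, $\beta=0$, $b=0$, $g=0$ and

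$$\mathsf B(M)\nabla u=\Omega M-\tfrac{\gamma_2}{\gamma_1}\big(AM-(M\cdot AM)M\big),$$

$$\mathsf C(M)\nabla u:\nabla u=\beta_1(M\cdot AM)^2+\alpha_4|A|^2+\beta_3|AM|^2 .$$

All times below range in a fixed bounded interval. We use the following standard theory.

**Proposition 2.1.**

(a) *Every smooth state generates a unique maximal smooth solution, which satisfies (1.3) with equality. The lifespan is lower semicontinuous, and the solution depends continuously on the datum in $C^\infty$ on compact subintervals. While $\|U\|_4\le K$, the solution persists and $\frac d{dt}\|U\|_4^2\le C(K)$.*

(b) *If a smooth solution on $[t_0,t_1)$ satisfies $\sup\|U\|_0^2+\int\|U\|_1^2\,dt\le C_0$, then it extends beyond $t_1$. Moreover $\|U(t)\|_k\le C(C_0,k,s)$ for $t_0+s\le t\le t_1$.*

(c) *Every smooth state generates a global Struwe-like solution. It is a Leray–Hopf solution, and it is smooth except at finitely many times in each bounded interval. It satisfies the energy identity on each interval $[T_i,T_{i+1})$ between singular times.*

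For (1.1) see [9, 13, 14]. The normalization $\alpha=\beta=1$ in [9] plays no role in the proofs. For (1.2) see [12, 17, 23, 24], which work in the whole space with energy estimates that apply equally on the torus. In the $H^k$ estimates the top-order terms containing $\mathsf B$ and $\mathsf B^*$ cancel, as they do in the energy identity. The energy identity and the equation for $F$ bound $\sup\|U\|_0$ and the space-time $L^2$ norms of $\nabla u$, $\nabla F$ and $\tau(M)$ on bounded intervals.

We also use Struwe's inequality [19]. There is $\varepsilon_*>0$ such that, for $r\le1$,

$$\sup_x\int_{B_r(x)}|\nabla M|^2\le\varepsilon_*\quad\Longrightarrow\quad\|\nabla^2M\|^2+\|\nabla M\|_{L^4}^4\le C\big(\|\tau(M)\|^2+r^{-2}\|\nabla M\|^2\big). \tag{2.2}$$

Let $J(M)=M\cdot(\partial_1M\wedge\partial_2M)$, so that $\int J(M)=4\pi\deg M$. Let $\Phi(M)$ be the trace-free part of $\nabla M\odot\nabla M$. Then

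$$|\nabla M|^2=|\Psi(M)|^2+2J(M),\qquad|\Phi(M)|\le C|\nabla M|\,|\Psi(M)| . \tag{2.3}$$

Let $D_i$ be the covariant derivative along $M$. We have $\tau(M)=D_1\Psi-M\wedge D_2\Psi$ and $[D_1,D_2]X=-J(M)\,M\wedge X$. Squaring the first identity and integrating by parts gives

$$\int\mathcal B(M)=0,\qquad\mathcal B(M):=|D\Psi(M)|^2+J(M)|\Psi(M)|^2-|\tau(M)|^2 . \tag{2.4}$$

The map $Q$ is harmonic and conformal, with $J(Q)=\frac12|\nabla Q|^2$ and $\frac12\int|\nabla Q|^2=4\pi$. Put $Q_{\lambda,\xi}(x)=Q((x-\xi)/\lambda)$. On the torus, this map and its gradient are evaluated on the fundamental square centred at $\xi$.

**Lemma 2.2** ([6, Appendix E]). *If $M_n\rightharpoonup N$ in $H^1(\mathbb T^2;\mathbb S^2)$, then along a subsequence $J(M_n)\rightharpoonup J(N)+4\pi\sum_jd_j\delta_{x_j}$ as measures. The sum is finite and $d_j\in\mathbb Z$.*

**Theorem 2.3** ([3]). *There is an absolute constant $C$ such that every $m:\mathbb R^2\to\mathbb S^2$ of finite energy and degree one satisfies*

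$$\inf_{S\in SO(3),\,\lambda>0,\,\xi\in\mathbb R^2}\int_{\mathbb R^2}|\nabla m-S\nabla Q_{\lambda,\xi}|^2\le C\Big(\frac12\int_{\mathbb R^2}|\nabla m|^2-4\pi\Big).$$

## 3. Existence of singularities

The proof of Theorem 1.2 has three steps.

1. We introduce an energy $\mathcal E$ of a bubbling solution relative to a smooth one. When $\mathcal E<0$, the orientation of the bubble lies in a contractible subset of $SO(3)$.
2. We show that a solution which stays smooth reaches $\mathcal E<0$ within a short time, for a suitable comparison solution.
3. The initial orientations form a non-contractible loop, so some solution cannot stay smooth.

### 3.1. Maps with one small bubble

Fix $K\ge1$. Let $M$ and $N$ be smooth maps into $\mathbb S^2$ with $\|N\|_{H^5}\le K$. Put

$$Z=M-N,\qquad q=q(M|N)=\tfrac12\|\nabla Z\|^2+\tfrac\Lambda2\|Z\|^2-4\pi, \tag{3.1}$$

where $\Lambda=\Lambda(K)$ is a large constant fixed in Section 5. We call $(M,N)$ a *$\delta$-pair* if

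$$\deg M=\deg N+1,\qquad\|Z\|\le\delta,\qquad q\le\delta .$$

Each statement below holds once $\delta$ is small enough. Constants may depend on $K$, on the coefficients, and on the parameters $K_1$ and $a$ introduced later, but not on $\delta$. The symbol $o(1)$ denotes a quantity which tends to zero with $\delta$, uniformly in the maps involved. We always write $\ell=\log(1/\lambda)$.

**Lemma 3.1.** *For every $\delta$-pair there are $\xi\in\mathbb T^2$, $S\in SO(3)$ and $0<\lambda\le C\|Z\|$ such that $\mathsf e:=\|\nabla Z-S\nabla Q_{\lambda,\xi}\|$ satisfies*

$$\mathsf e^2+\|Z\|^2\le C(q+C\lambda\ell). \tag{3.2}$$

*Moreover $\|\Psi(M)-\Psi(N)\|=o(1)$, and in $L^1(\mathbb T^2)$*

$$|\nabla M|^2-|\nabla N|^2=|\nabla Q_{\lambda,\xi}|^2+o(1),\qquad J(M)-J(N)=\tfrac12|\nabla Q_{\lambda,\xi}|^2+o(1). \tag{3.3}$$

We fix one such triple $(\xi,\lambda,S)$ for each pair. No continuity of this choice is needed. Balls without a specified centre are centred at $\xi$. We note that $q\ge-C\lambda\ell$, that $\mathsf e=o(1)$, and that

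$$\|\nabla Z\|_{L^2(\mathbb T^2\setminus B_r)}\le\mathsf e+C\lambda/r . \tag{3.4}$$

**Lemma 3.2.**

(i) *If a $\delta$-pair has $q\le0$, then $|Se_3-N(\xi)|=o(1)$ and $\Psi(N)(\xi)\cdot Se_1\ge-o(1)$.*

(ii) *The maps (1.4) have degree $\deg N+1$. As $\lambda\to0$, uniformly in $\omega$,*

$$\|Z\|+\|\nabla Z-R(x_0)O_\omega\nabla Q_{\lambda,x_0}\|=O(\lambda\ell^{1/2}),\qquad q=-4\pi\lambda|\Psi(N)(x_0)|\cos\omega+o(\lambda).$$

The next two lemmata involve an absolute constant $\gamma\in(0,1/16]$ and the quantities

$$\mathsf d=\|\tau(M)-\tau(N)\|,\qquad\eta=\mathsf d+q_+^{1/2}+\lambda^\gamma,\qquad\rho=\lambda^{1/2}.$$

**Lemma 3.3.** *Given $K_1\ge1$, every $\delta$-pair with $\mathsf d\le K_1$ satisfies $\|\Psi(M)\|_{L^8}\le C$ and*

$$\int_{B_{2\rho}\setminus B_\rho}|\nabla M|^2\le C\lambda^{4\gamma},\qquad\frac12\int_{B_{2\rho}}|\nabla M|^2\le4\pi+C\lambda^{4\gamma}, \tag{3.5}$$

$$|\Psi(N)(\xi)|\le C\eta^{1/6}\ell^{1/2}. \tag{3.6}$$

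**Lemma 3.4.** *In the situation of Lemma 3.3, let $r\in(0,1)$ be such that $r^{-4}\eta$ is sufficiently small. There is a smooth map $N'$ into $\mathbb S^2$ with*

$$\|N'-N\|_{H^5}\le Cr^{-4}\eta,\qquad\max\big\{q(M|N'),\,\|M-N'\|^2\big\}\le C\big(r^{4\gamma}\eta^2+\lambda^{4\gamma}\big).$$

### 3.2. The relative energy

Let $U=(u,F,M)$ and $V=(v,G,N)$ be smooth solutions. Put $w=u-v$ and $\Gamma=F-G$, and define

$$\mathcal E=\mathcal E(U|V)=\tfrac12\|w\|^2+\tfrac12\|\Gamma\|^2+q(M|N),\qquad\mathcal D=\|\nabla w\|^2+\|\nabla\Gamma\|^2+\mathsf d^2 .$$

Fix $a>0$. We call $(U,V)$ *admissible* at a given time if

$$\|V\|_4\le K,\quad\deg M=\deg N+1,\quad\mathcal E\le\delta,\quad\|Z\|\le\delta,\quad|\Psi(N)(\xi)|\ge a .$$

The first four conditions make $(M,N)$ a $\delta$-pair, so that $\xi$ is defined. By (3.2),

$$\|w\|^2+\|\Gamma\|^2+\|Z\|^2+\mathsf e^2\le C(\mathcal E+C\lambda\ell). \tag{3.7}$$

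**Proposition 3.5.** *At every admissible time,*

$$\mathcal E'+c\,(\mathcal D+\ell^{-6})\le C\mathcal E_+,\qquad\frac d{dt}\|Z\|\le C(1+\mathcal D^{1/2}). \tag{3.8}$$

The proof is given in Section 6. We draw three consequences on a sufficiently short interval of admissibility starting at $t_0$.

First, since $\mathcal E\ge-4\pi$,

$$\mathcal E(t)\le2\mathcal E_+(t_0),\qquad\int_{t_0}^t\mathcal D\le C,\qquad\|Z(t)\|\le\|Z(t_0)\|+C(t-t_0)^{1/2}. \tag{3.9}$$

Second, suppose that $\mathcal E(t_0)<0$. Then $\mathcal E$ decreases, and $|\mathcal E|\le C\lambda\ell\le\lambda^{1/2}$. Hence $\ell^{-6}\ge c\lambda^{1/4}\ge c|\mathcal E|^{1/2}$, and (3.8) gives $|\mathcal E|'\ge c|\mathcal E|^{1/2}$. Therefore

$$\mathcal E(t)<0,\qquad\lambda(t)\ge\max\big\{|\mathcal E(t_0)|^2,\ c(t-t_0)^4\big\}. \tag{3.10}$$

Third, Lemma 3.1 shows that (2.2) applies with $r=c\lambda$. Thus

$$\|\nabla^2M\|^2+\|\nabla M\|_{L^4}^4\le C(\mathcal D+\lambda^{-2}). \tag{3.11}$$

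By Proposition 2.1(b), a solution with $\mathcal E(t_0)<0$ cannot blow up while it remains admissible. For each $s>0$, all its Sobolev norms at times $t\ge t_0+s$ are bounded independently of $\mathcal E(t_0)$.

### 3.3. A bubble either collapses or expands

Let $V_*$ be as in Theorem 1.2. Take $K=\|V_*\|_4+1$ and $2a=\min|\Psi(N_*)|$.

**Proposition 3.6.** *For every small $\delta$ there is $T_0>0$ such that, for each $T\le T_0$, there is $\varepsilon_0>0$ with the following property. Let $U$ be a smooth solution on $[0,T/2]$ with*

$$\deg M=\deg N_*+1,\qquad\mathcal E(U(0)|V_*)\le\varepsilon_0,\qquad\|M(0)-N_*\|^2\le\varepsilon_0 .$$

*Then $U$ extends smoothly to $[0,T]$. There is a family $V(t)$, made of finitely many pieces of smooth solutions, such that:*

- *$(U,V)$ is admissible on $[0,T]$;*
- *$\|V(t)-V_*\|_0+\|N(t)-N_*\|_{C^1}\le\delta$ on $[0,T]$;*
- *$\mathcal E(U|V)<0$ on $[T/2,T]$.*

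*On $[3T/4,T]$, all Sobolev norms of $U$ are bounded independently of its datum.*

*Proof.* Put $\sigma=\gamma/16$ and $\varepsilon_{n+1}=\varepsilon_n^{1+\sigma}$. Take $\varepsilon_0$ so small that $\sum\varepsilon_n^\sigma\le T/2$. We construct times $0=t_0\le t_1\le\dots$ and smooth solutions $V_n$ starting at $t_n$, with $V_0(0)=V_*$, such that

$$\max\big\{\mathcal E(U|V_n),\,\|M-N_n\|^2\big\}\le\varepsilon_n\quad\text{at time }t_n,$$

$$t_{n+1}-t_n\le\varepsilon_n^\sigma,\qquad\|V_{n+1}(t_{n+1})-V_n(t_{n+1})\|_4\le\varepsilon_n^{1/8}.$$

Suppose that $V_0,\dots,V_n$ have been constructed. The jumps add up to at most $T/2$. By Proposition 2.1(a) and the equations, $V_n$ exists up to time $T$ and satisfies

$$\|V_n\|_4\le K,\qquad\|V_n-V_*\|_0+\|N_n-N_*\|_{C^1}\le CT\le\delta,$$

provided $T_0$ is small. In particular $|\Psi(N_n)|\ge a$ everywhere. By (3.9) and continuity, $(U,V_n)$ is admissible on $[t_n,T]$ for as long as $U$ is smooth, and $\mathcal E(U|V_n)\le2\varepsilon_n$ there.

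If $\mathcal E(U|V_n)$ is negative at some time in $[t_n,t_n+\varepsilon_n^\sigma]$, we stop. All the assertions then follow from (3.10) and (3.11).

Otherwise $0\le\mathcal E\le2\varepsilon_n$ on this interval. By the mean value theorem, it contains a time $t_{n+1}$ at which $\mathcal E'\ge-2\varepsilon_n^{1-\sigma}$. At that time (3.8) yields $\mathcal D+\ell^{-6}\le C\varepsilon_n^{1-\sigma}$. Consequently

$$\lambda\le\exp\big(-c\,\varepsilon_n^{-(1-\sigma)/6}\big),\qquad\eta^2+\|w\|^2+\|\Gamma\|^2\le C\varepsilon_n^{1-\sigma}. \tag{3.12}$$

Apply Lemma 3.4 with $r=\varepsilon_n^{1/16}$. Let $w_r$ and $\Gamma_r$ denote mollifications at scale $r$, and define

$$V_{n+1}(t_{n+1})=(v_n+w_r,\ G_n+\Gamma_r,\ N').$$

This is a smooth state. Its distance from $V_n(t_{n+1})$ in $\|\cdot\|_4$ is at most $Cr^{-4}\varepsilon_n^{(1-\sigma)/2}\le\varepsilon_n^{1/8}$. We also have $\|w-w_r\|^2+\|\Gamma-\Gamma_r\|^2\le Cr^2\mathcal D$ and $r^{4\gamma}=\varepsilon_n^{4\sigma}$. Hence the new relative energy and $\|M-N'\|^2$ are both at most

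$$C\varepsilon_n^{1+3\sigma}+C\lambda^{4\gamma}\le\varepsilon_{n+1}.$$

This completes the inductive step.

By Lemma 3.1, $\lambda\ge c/\|\nabla M\|_{L^\infty}$, and the right-hand side is bounded below on $[0,T/2]$. Since $\varepsilon_n\to0$, (3.12) shows that the construction stops after finitely many steps. ∎

### 3.4. Proof of Theorem 1.2

Let $R$ be the global frame of $N_*$. We say that a triple $(\xi,\lambda,S)$ *fits* a map $M$ if

$$\lambda<\varepsilon_1,\qquad\|\nabla(M-N_*)-S\nabla Q_{\lambda,\xi}\|<\varepsilon_1 .$$

Its *orientation* is the rotation $R(\xi)^\top S$.

As $\varepsilon_1\to0$, the orientations of two triples which fit the same map become uniformly close. To see this, rescale the first triple so that $\xi=0$ and $\lambda=1$. The two energy densities are close in $L^1$, which forces the second centre and scale to tend to $0$ and $1$. In the limit $S_1\nabla Q=S_2\nabla Q$, whence $S_1=S_2$.

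We fix $\varepsilon_1$ small, then $\delta$ small. We decrease $T$ so that $T\le T_0$. By Lemma 3.2(ii), every member of the loop satisfies the initial conditions of Proposition 3.6 if $\lambda$ is small. The same holds for sufficiently close loops.

Suppose that all the solutions $U^\omega$ are smooth on $[0,T/2]$. By Proposition 3.6 they are smooth on $[0,T]$, and $(\omega,t)\mapsto M^\omega(t)$ is continuous into $H^1$. By Lemma 3.1, each $M^\omega(t)$ is fitted by some triple. The same triple fits all maps which are sufficiently close to it in $H^1$.

We average these locally constant orientations with a partition of unity and project onto $SO(3)$. This gives a continuous map

$$\Theta:(\mathbb R/2\pi\mathbb Z)\times[0,T]\to SO(3)$$

which lies within $1/10$ of the orientation of every fitting triple, in the operator norm.

At $t=0$, the loop $\Theta(\cdot,0)$ is within $1/10$ of $\omega\mapsto O_\omega$. It therefore represents the non-trivial element of $\pi_1(SO(3))$.

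At $t=T$ we have $q\le\mathcal E<0$. Lemma 3.2(i) and the definition of $R$ give

$$|\Theta e_3-e_3|\le\tfrac15,\qquad\Theta e_1\cdot e_1\ge-\tfrac15 .$$

No rotation by the angle $\pi$ satisfies both conditions. Indeed, if $\Theta=2n\otimes n-\mathrm{Id}$ with $|n|=1$, the first condition gives $n_3^2\ge0.99$. Then $\Theta e_1\cdot e_1=2n_1^2-1\le-0.98$.

The rotations by angles smaller than $\pi$ form a contractible set. Thus $\Theta(\cdot,T)$ is null-homotopic, which is a contradiction. ∎

## 4. Non-uniqueness of weak solutions

We first record the amount of energy lost at a singularity. The argument is the classical one of [19].

**Lemma 4.1.** *At a singular time $T_1$ of a Struwe-like solution, $\lim_{t\uparrow T_1}E(t)\ge E(T_1)+4\pi$.*

*Proof.* The limit exists by the energy identity. Let $r(t)\le1$ be the largest radius for which the hypothesis of (2.2) holds. By Proposition 2.1(b), $r^{-2}$ is not integrable up to $T_1$, whereas $1+\|\tau(M)\|^2$ is. Hence there are $t_n\uparrow T_1$ such that $r(t_n)(1+\|\tau(M(t_n))\|)\to0$.

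Rescale $M(t_n)$ by $r(t_n)$ about a point $x_n$ where the supremum in (2.2) equals $\varepsilon_*$. By the local form of (2.2), the rescaled maps are bounded in $H^2_{\rm loc}$. A subsequence converges in $H^1_{\rm loc}$ to a non-constant harmonic map $\mathbb R^2\to\mathbb S^2$ of finite energy. That energy is at least $4\pi$.

We conclude by weak lower semicontinuity, applied to the Dirichlet energy outside small balls about $\lim x_n$ and to the remaining terms of $E$ on the whole torus. ∎

*Proof of Corollary 1.3.* Here $E$ is non-negative and non-increasing, so the first assertion follows from Lemma 4.1. For the second, apply Theorem 1.2 with $v_*=0$, $G_*=0$ and a spin spiral of small amplitude. By Lemma 3.2(ii), the energy along the loop tends to $\frac12\|\nabla N_*\|^2+4\pi$ as $\lambda\to0$. ∎

*Proof of Theorem 1.4.* (i) Replacing $M$ by $-M$ leads to a system of the same type. Since $\nabla N(t_0,x_0)\ne0$, we may therefore assume that $\Psi(N)(t_0,x_0)\ne0$. Choose $K,a,r_0$ and $T$ so that, on $[t_0,t_0+T]$, we have $\|V\|_4\le K$ and $|\Psi(N)|\ge a$ in $B_{r_0}(x_0)$.

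Let $U^n$ start at $t_0$ from $(v(t_0),G(t_0),M^{\lambda_n,0})$, where the bubble is attached to $N(t_0)$ and $\lambda_n\to0$. By Lemma 3.2(ii), $\mathcal E(U^n|V)<0$ at $t_0$ for large $n$.

We must keep the bubble near $x_0$. Dropping the index $n$, put

$$j_\phi(t)=\int\phi\,\big(J(M)-J(N)\big),\qquad\phi\in C^\infty(\mathbb T^2).$$

We have

$$\partial_tJ(M)=\partial_1\big(M\cdot(\partial_tM\wedge\partial_2M)\big)+\partial_2\big(M\cdot(\partial_1M\wedge\partial_tM)\big).$$

On an interval of admissibility starting at $t_0$, this identity, Hölder's inequality, (3.10) and (3.11) give

$$
\begin{aligned}
|j_\phi'|&\le C_\phi\Big(1+\|Y_M\|+\int|u||\nabla M|^2\Big)\le C_\phi\Big(1+\mathcal D^{1/2}+\|u\|_{L^{32}}\|\nabla M\|_{L^4}^{1/8}\Big)\\
&\le C_\phi(1+\mathcal D^{1/2})\big(\mathcal D^{1/32}+(t-t_0)^{-1/4}\big).
\end{aligned}
$$

By (3.9) we obtain, uniformly in $n$,

$$|j_\phi(t)-j_\phi(t_0)|\le C_\phi(t-t_0)^{1/4}. \tag{4.1}$$

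Take $\phi$ supported in $B_{r_0}(x_0)$ with $\phi(x_0)=1$. By (3.3), $j_\phi=4\pi\phi(\xi)+o(1)$. Hence $j_\phi\ge2\pi$ implies $\xi\in B_{r_0}(x_0)$, once $\delta$ is small. Moreover $j_\phi(t_0)\to4\pi$ as $n\to\infty$.

A continuity argument based on (3.9), (3.10) and (4.1) now gives a time $T>0$, independent of $n$, such that $(U^n,V)$ is admissible on $[t_0,t_0+T]$. All Sobolev norms of $U^n$ are then uniformly bounded away from $t_0$.

A subsequence converges to a smooth solution $U$ on $(t_0,t_0+T]$. It satisfies

$$\mathcal E(U|V)\le0,\qquad\int\mathcal D\le C,\qquad\|Z(t)\|\le C(t-t_0)^{1/2}.$$

Applying Lemma 3.1 and (3.7) to this limit, we find that $\lambda$, $\mathsf e$, $\|w\|$ and $\|\Gamma\|$ tend to zero as $t\downarrow t_0$. By (4.1), $j_\phi(t)\to4\pi\phi(x_0)$ for every $\phi$. Together with (3.3), this proves (i).

(ii) By weak continuity there is an open interval of regular times $t_0>T_1$ at which the magnetization is non-constant. For each such $t_0$, follow the Struwe-like solution up to $t_0$, then the solution from (i), and from then on the Struwe-like solution of its final state.

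The result is weakly continuous at $t_0$ and has finite dissipation, so it is a distributional solution. Its energy jumps upwards by exactly $4\pi$ at $t_0$. By Lemma 4.1 it has dropped by at least $4\pi$ at $T_1$. Hence (1.3) holds.

The degree of $M$ changes immediately after $t_0$. Different values of $t_0$ therefore give different solutions. ∎

*Proof of Theorem 1.5.* Take the loop of Theorem 1.2 and the small time $T$ used in its proof. Let $\mathcal O$ be the set of angles whose solution is smooth on $[0,T]$. This set is open, and it is not the whole circle. It contains $\omega=0$, because the initial relative energy is negative for this angle.

Choose $\omega_j\in\mathcal O$ converging to some $\omega_*\notin\mathcal O$, and let $U_0^j$ and $U_0$ be the corresponding data. By Proposition 3.6, the solution with datum $U_0$ blows up no later than $T/2$. This proves (i).

The solutions $U^j$ obey uniform energy bounds. By the Aubin–Lions lemma, a subsequence converges in $L^2((0,T)\times\mathbb T^2)$, and weakly in the energy space at every time, to a limit $\widehat U$. The identity $M\wedge\tau(M)=\operatorname{div}(M\wedge\nabla M)$ shows that $\tau(M^j)\rightharpoonup\tau(\widehat M)$ in $L^2$.

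Only the Ericksen stress needs further attention. We use concentration-cancellation, as in [10, 15]. Since $\Delta M^j$ is bounded in $L^2_tL^1_x$, the inequality

$$\|\nabla f\|_{L^1}^2\le C\|f\|_{L^1}\|\Delta f\|_{L^1}$$

gives $\nabla M^j\to\nabla\widehat M$ in $L^1$, and almost everywhere along a subsequence.

Next, $\operatorname{div}\Phi(M^j)=(\nabla M^j)^\top\tau(M^j)$ is bounded in $L^2_tL^1_x$. On symmetric trace-free matrices the divergence is the Cauchy–Riemann operator, whose kernel function is in $L^{3/2}$. Thus $\Phi(M^j)$ is bounded in $L^2_tL^{3/2}_x$, and it converges weakly to $\Phi(\widehat M)$. The trace part of the stress does not act on divergence-free test fields.

Hence $\widehat U$ is a weak solution, and (1.3) follows by lower semicontinuity. This proves (ii).

On $[3T/4,T]$ the convergence is smooth, by Proposition 3.6. Let $E_*$ be the energy of $V_*$ at time $0$. By (3.3) and (3.7), the energy of $\widehat U$ on this interval is $E_*+4\pi+o(1)+O(T)$.

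The initial energy is $E_*+4\pi+o(1)$. By Lemma 4.1, the energy of $U^S$ on $[3T/4,T]$ is at most $E_*+o(1)+O(T)$. Taking $\delta$ and $T$ small gives (iii). ∎

## 5. Some technical lemmata

We begin with an identity valid whenever $\deg M=\deg N+1$. Set

$$P=\int\tfrac12|\nabla Z|^2-M\cdot(\partial_1Z\wedge\partial_2Z),\qquad I=\int\partial_2N\cdot(Z\wedge\partial_1Z)-\partial_1N\cdot(Z\wedge\partial_2Z).$$

The integrand of $P$ is a non-negative quadratic form in $\nabla Z$. It dominates $\frac12|\partial_1Z+M\wedge\partial_2Z|^2$.

The trilinear form $\int a\cdot(\partial_1b\wedge\partial_2c+\partial_1c\wedge\partial_2b)$ is symmetric in $a,b,c$. Expanding $4\pi=\int J(N+Z)-J(N)$ and using $Z\cdot N=-\frac12|Z|^2$, we obtain

$$q=P-I+\frac\Lambda2\|Z\|^2+\frac32\int J(N)|Z|^2 . \tag{5.1}$$

### Proof of Lemma 3.1

*Step 1: concentration.* Consider a sequence of $\delta_n$-pairs with $\delta_n\to0$. Along a subsequence, $N_n\to N$ in $C^2$ and $M_n\rightharpoonup N$ in $H^1$. By Lemma 2.2,

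$$J(M_n)-J(N_n)\rightharpoonup4\pi\sum d_j\delta_{x_j},\qquad\sum d_j=1 .$$

For any pair we have the pointwise identity

$$J(M)-J(N)=M\cdot(\partial_1Z\wedge\partial_2Z)+O(|\nabla Z|+|Z|). \tag{5.2}$$

The last term is bounded in $L^2$, so it creates no atoms. The limit of the measures $\frac12|\nabla Z_n|^2$ therefore has atoms of mass at least $4\pi|d_j|$, while its total mass is at most $4\pi$.

It follows that every $\delta$-pair has a point $x_0$ such that both $\frac12|\nabla Z|^2$ and $J(M)-J(N)$ are within $o(1)$ of $4\pi\delta_{x_0}$ in the weak topology. In particular

$$X:=\int_{\mathbb T^2\setminus B_1(x_0)}|\nabla Z|^2=o(1),\qquad\|\nabla Z\|_{L^1}=o(1).$$

*Step 2: a map on the plane.* By parallel transport along rays, choose $R:B_3(x_0)\to SO(3)$ with $Re_3=N$ and $|\nabla R|\le C$. Choose $r\in(1,2)$ such that

$$\int_{\partial B_r(x_0)}|\nabla Z|^2\le3X,\qquad\int_{\partial B_r(x_0)}|Z|^2\le3\|Z\|^2 .$$

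Then $|Z|=o(1)$ uniformly on this circle.

Let $h\in(0,1)$ be a constant to be fixed. On $B_r(x_0)$ define $m=R^\top M=e_3+R^\top Z$. Extend $m$ by $e_3$ outside $B_{r+h}(x_0)$. In the layer between the two circles, interpolate linearly in the radius and project onto $\mathbb S^2$. The energy in this layer is at most $ChX+Ch^{-1}\|Z\|^2$.

In $B_r(x_0)$ we have $\nabla m=R^\top\nabla Z+O(|Z|)$. By (5.2), $\int J(m)=4\pi+o(1)$, so $m$ has degree one. Furthermore,

$$
\begin{aligned}
\Big(\frac12\int_{\mathbb R^2}|\nabla m|^2-4\pi\Big)&+\frac12\int_{\mathbb T^2\setminus B_r(x_0)}|\nabla Z|^2+\frac\Lambda2\|Z\|^2\\
&\le q+C\int|Z||\nabla Z|+ChX+Ch^{-1}\|Z\|^2 .
\end{aligned}\tag{5.3}
$$

*Step 3: rigidity.* The first bracket in (5.3) is $o(1)$. It is positive, since $m$ is constant outside a ball. Theorem 2.3 gives $(S',\lambda,\xi)$ such that $\|\nabla m-S'\nabla Q_{\lambda,\xi}\|^2_{L^2(\mathbb R^2)}$ is bounded by a multiple of that bracket. By Step 1, $\lambda+|\xi-x_0|=o(1)$.

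By Poincaré's inequality, $m-S'Q_{\lambda,\xi}$ is close to a constant in mean square on $B_\lambda$. As $Q$ is not constant on $B_1(0)$, we get $\|Z\|\ge c\lambda$.

Put $S=R(\xi)S'$. We have $\big\||x-\xi|\nabla Q_{\lambda,\xi}\big\|\le C\lambda\ell^{1/2}$ and $\|\nabla Q_{\lambda,\xi}\|_{L^1(\mathbb T^2)}\le C\lambda\ell$. Hence $c\,\mathsf e^2$ is at most the sum of the first two terms in (5.3) and of $C\|Z\|^2+C\lambda^2\ell$. Also

$$X\le2\mathsf e^2+C\lambda^2,\qquad\int|Z||\nabla Z|\le\|Z\|\,\mathsf e+C\lambda\ell .$$

Thus, with constants independent of $h$ and $\Lambda$,

$$c\,\mathsf e^2+\tfrac\Lambda2\|Z\|^2\le q+C\|Z\|\,\mathsf e+Ch\,\mathsf e^2+Ch^{-1}\|Z\|^2+C\lambda\ell .$$

Choosing $h$ small and then $\Lambda$ large proves (3.2).

Finally, $|I|\le C\|Z\|$, so (5.1) gives $P=o(1)$. Since

$$\Psi(M)-\Psi(N)=\partial_1Z+M\wedge\partial_2Z+Z\wedge\partial_2N,$$

we get $\|\Psi(M)-\Psi(N)\|=o(1)$. Now (3.3) follows from $\mathsf e=o(1)$ and (2.3). ∎

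### Proof of Lemma 3.2

(i) By (3.2), $\mathsf e^2+\|Z\|^2\le C\lambda\ell$. Write

$$Z=z+\vartheta,\qquad z=S(Q_{\lambda,\xi}-e_3).$$

Since $\|z\|\le C\lambda\ell^{1/2}$, Sobolev's inequality on the fundamental square gives

$$\|\nabla\vartheta\|+\|\vartheta\|_{L^8}\le C(\lambda\ell)^{1/2}.$$

In particular the mean square of $\vartheta$ on $B_\lambda$ is $o(1)$. On this ball,

$$M=S(Q_{\lambda,\xi}+k)+\vartheta+O(\lambda),\qquad k=S^\top N(\xi)-e_3 .$$

The constraint $|M|=1$ gives $2Q\cdot k+|k|^2=o(1)$ in $L^1(B_1(0))$. The functions $1,Q_1,Q_2,Q_3$ are linearly independent there, so $k=o(1)$. This is the first assertion.

We now compute $I$. The vectors $\partial_iN$ are orthogonal to $N$, while $Z\cdot N=-\frac12|Z|^2$ and $|\partial_jZ\cdot N|\le|Z|(|\nabla Z|+C)$. Hence the integrand of $I$ is bounded by $C|Z|^2|\nabla Z|+C|Z|^2$.

Let $r=\lambda^{3/4}$. Outside $B_r$ we have $\|Z\|_{L^4}^2\le C\lambda\ell$ and $\|\nabla Z\|_{L^2}\le C\lambda^{1/4}$. This region contributes $o(\lambda)+O(\|Z\|^2)$.

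Inside $B_r$, replacing $Z$ by $z$ costs at most

$$C\big(r^{3/4}\|\vartheta\|_{L^8}+r\|\nabla\vartheta\|\big)\le C\lambda^{17/16}\ell^{1/2}.$$

Freezing $\nabla N$ at $\xi$ and extending the integral to $\mathbb R^2$ costs $O(\lambda^2\ell+\lambda^2/r)$. A direct calculation gives

$$\int_{\mathbb R^2}(Q-e_3)\wedge\partial_1Q=-4\pi e_2,\qquad\int_{\mathbb R^2}(Q-e_3)\wedge\partial_2Q=-4\pi e_1 .$$

Using $Se_3=N(\xi)+o(1)$, we conclude that

$$
\begin{aligned}
I&=4\pi\lambda\big(\partial_1N(\xi)\cdot Se_1-\partial_2N(\xi)\cdot Se_2\big)+o(\lambda)+O(\|Z\|^2)\\
&=4\pi\lambda\,\Psi(N)(\xi)\cdot Se_1+o(\lambda)+O(\|Z\|^2).
\end{aligned}\tag{5.4}
$$

The constant in the last term depends only on $K$. We fix $\Lambda$ large enough for the proof of Lemma 3.1, and large enough to absorb this term and the last term of (5.1). Since $P\ge0$,

$$0\ge q\ge-4\pi\lambda\,\Psi(N)(\xi)\cdot Se_1-o(\lambda).$$

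This proves (i).

(ii) The bounds on $Z$ follow from (1.4), and the degree follows from (5.2). On $B_1(x_0)$, the quadratic form in $P$ vanishes at $RO_\omega\nabla Q_{\lambda,x_0}$, and $\nabla Z$ differs from this matrix by $O(|Z|)$. Elsewhere $|\nabla Z|\le C\lambda$. Thus $P=O(\lambda^2\ell)$.

The computation (5.4) applies with $\xi=x_0$ and $S=R(x_0)O_\omega$. The claim follows from (5.1). ∎

### Proof of Lemma 3.3

*Step 1: the bound on $\Psi$.* Let $f=|\Psi(M)|$. By (2.3) and (2.4),

$$\|\nabla f\|^2\le\|\tau(M)\|^2+\tfrac12\int f^4 .$$

By Lemma 3.1, $(f-\sup|\Psi(N)|)_+$ is $o(1)$ in $L^2$. Ladyzhenskaya's inequality then gives $\int f^4\le C+o(1)\|\nabla f\|^2$. Hence $\|f\|_{H^1}\le C$. In particular $\|f\|_{L^8}\le C$ and

$$\int_{B_r}f^2+f^4\le Cr . \tag{5.5}$$

*Step 2: the neck.* For $-3\ell/4\le s\le-\ell/4$, put

$$y(s)=\frac12\int_{B_{e^s}}|\nabla M|^2-4\pi .$$

By (3.3), $y=o(1)$. The isoperimetric inequality on $\mathbb S^2$ gives an absolute constant $C_1\ge1$ such that

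$$\operatorname{dist}\Big(\int_{B_{e^s}}J(M),\,4\pi\mathbb Z\Big)\le C_1y'(s).$$

Indeed, the squared length of the image of the boundary circle is at most $4\pi y'(s)$. By (2.3) and (5.5), the nearest multiple is $4\pi$, and

$$|y|\le C_1y'+C\lambda^{1/4}.$$

Thus $(y-C\lambda^{1/4})e^{-s/C_1}$ and $(y+C\lambda^{1/4})e^{s/C_1}$ are non-decreasing. Compare the first with its value at the right endpoint, and the second with its value at the left endpoint. For $|s+\ell/2|\le1$ this gives $|y(s)|\le C\lambda^{4\gamma}$, where $\gamma=1/(16C_1)$. This proves (3.5).

*Step 3: repulsion.* We may assume that $\eta$ is small. Put $r=\eta^{1/3}$. By the definition of $\tau$,

$$|\Delta Z|\le|\tau(M)-\tau(N)|+C\big(|\nabla Z|^2+|\nabla Z|+|Z|\big). \tag{5.6}$$

By (3.2) and (3.4), $\|Z\|+\|\nabla Z\|_{L^2(\mathbb T^2\setminus B_{r/2})}\le C\eta$. Let $\phi$ vanish on $B_{r/2}$ and equal $1$ outside $B_r$, with $|\nabla\phi|\le C/r$. Integration by parts and the embedding $W^{1,1}\subset L^2$ give

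$$\|\phi\nabla^2Z\|\le C\|\phi\Delta Z\|+C\eta/r,\qquad\big\|\phi|\nabla Z|^2\big\|\le C\eta\big(\|\phi\nabla^2Z\|+\eta/r\big).$$

Together with (5.6), these bound both left-hand sides by $C\eta/r$. Consequently

$$\int_{\mathbb T^2\setminus B_{2r}}|\mathcal B(M)-\mathcal B(N)|\le C\eta/r .$$

Applying (2.4) to both $M$ and $N$, we get $\int_{B_{2r}}\mathcal B(M)\le C(r^2+\eta/r)$. Moreover $\int_{B_{2r}}|\tau(M)|^2\le C(\eta^2+r^2)$. With (2.3) and (5.5), we obtain

$$\int_{B_{2r}}|\nabla f|^2+|\nabla M|^2f^2\le Cr . \tag{5.7}$$

Since $\mathsf e=o(1)$, we have $|\nabla M|\ge c/\lambda$ on at least half of $B_\lambda$. By (5.7) and Poincaré's inequality, the mean of $f$ on $B_\lambda$ is at most $Cr^{1/2}$.

On the other hand, $|\Psi(M)-\Psi(N)|\le C(|\nabla Z|+|Z|)$. The mean of $f$ on $B_{2r}\setminus B_r$ is therefore at least $|\Psi(N)(\xi)|-Cr$.

Summing Poincaré's inequality over the intermediate dyadic annuli, the two means differ by at most $C\ell^{1/2}\|\nabla f\|_{L^2(B_{2r})}\le C(\ell r)^{1/2}$. This proves (3.6). ∎

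### Proof of Lemma 3.4

Let $\mathcal A=B_{2\rho}\setminus B_\rho$, and let $\bar Z$ be the mean of $Z$ on $\mathcal A$. Let $\chi\in C_c^\infty(B_{2\rho})$ be a standard cut-off function equal to $1$ on $B_\rho$. We remove the bubble by setting

$$\widetilde Z=(1-\chi)Z+\chi\bar Z .$$

Define $p$ and $p^*$ by $1/p=1-\gamma$ and $1/p^*=1/p-1/2$. By (3.5), $\|\nabla Z\|_{L^2(\mathcal A)}\le C\lambda^{2\gamma}$. Since $\rho^{2/p-2}=\lambda^{-\gamma}$, the Sobolev–Poincaré inequality on $\mathcal A$ yields

$$\|2\nabla\chi\cdot\nabla Z+(Z-\bar Z)\Delta\chi\|_{L^p}+\|(Z-\bar Z)\nabla\chi\|_{L^{p^*}}\le C\lambda^\gamma .$$

Moreover,

$$\big\|(1-\chi)|\nabla Z|^2\big\|_{L^p}\le\|\nabla Z\|_{L^2(\mathbb T^2\setminus B_\rho)}\|(1-\chi)\nabla Z\|_{L^{p^*}}\le o(1)\big(\|\widetilde Z\|_{W^{2,p}}+\lambda^\gamma\big).$$

By (5.6), (3.4) and the Calderón–Zygmund inequality, $\|\widetilde Z\|_{W^{2,p}}\le C\eta$. The same bound follows in $L^\infty$, in $W^{1,p^*}$ and in $H^{1+2\gamma}$.

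Let $\Pi(y)=y/|y|$, and let $\widetilde Z_r$ be the mollification of $\widetilde Z$ at scale $r$. Put $N'=\Pi(N+\widetilde Z_r)$. Then

$$\|N'-N\|_{H^5}\le C\|\widetilde Z_r\|_{H^5}\le Cr^{-4}\eta .$$

Outside $B_{2\rho}$ we have $M=\Pi(N+\widetilde Z)$. Since $\nabla(N+\widetilde Z)$ is bounded in $L^{p^*}$ with $p^*>2$,

$$\|M-N'\|_{H^1(\mathbb T^2\setminus B_{2\rho})}\le C\|\widetilde Z-\widetilde Z_r\|_{H^1}\le Cr^{2\gamma}\eta .$$

Inside $B_{2\rho}$, (3.5) and $|\nabla N'|\le C$ give

$$\frac12\int_{B_{2\rho}}|\nabla(M-N')|^2\le4\pi+C\lambda^{4\gamma},\qquad\int_{B_{2\rho}}|M-N'|^2\le C\lambda .$$

Adding the two regions proves the lemma. ∎

## 6. Technical estimates

It remains to prove Proposition 3.5. We write $\delta\tau=\tau(M)-\tau(N)$ and $\delta Y=Y_M-Y_N$. The bound $\|V\|_4\le K$ controls $v$ and $G$ in $C^2$, $N$ in $C^3$, and $Y_N$ in $C^1$. By (2.1),

$$\delta Y=\alpha\,\delta\tau-\beta M\wedge\delta\tau+\mathsf B(M)\nabla w+O(|Z|),\qquad\partial_tZ=\delta Y-w\cdot\nabla M-v\cdot\nabla Z . \tag{6.1}$$

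Since $u$ and $v$ are divergence free,

$$\frac12\frac d{dt}\|Z\|^2=\int Z\cdot(\delta Y-w\cdot\nabla N)\le C\|Z\|\big(\mathcal D^{1/2}+\|w\|+\|Z\|\big). \tag{6.2}$$

This gives the second inequality in (3.8).

*The magnetization.* Testing (6.1) with $-\Delta Z$ gives

$$\frac12\frac d{dt}\|\nabla Z\|^2=-\int\Delta Z\cdot\delta Y+\int\Delta Z\cdot(w\cdot\nabla M)-I_1,\qquad I_1=\int\nabla v:(\nabla Z\odot\nabla Z).$$

We have $\Delta Z=\delta\tau-|\nabla M|^2M+|\nabla N|^2N$. Using $Y_M\perp M$ and $Y_N\perp N$, we find

$$-\int\Delta Z\cdot\delta Y=-\int\delta\tau\cdot\delta Y+\int|\nabla N|^2Z\cdot\delta Y-I_2,$$

where

$$I_2=\int\big(|\nabla M|^2-|\nabla N|^2\big)\,M\cdot Y_N .$$

The precession term drops out of the first integral, so that

$$-\int\delta\tau\cdot\delta Y=-\alpha\mathsf d^2-\int\delta\tau\cdot\mathsf B(M)\nabla w+O(\mathsf d\|Z\|).$$

*The velocity.* Modulo gradients, $\operatorname{div}(\nabla M\odot\nabla M)=(\nabla M)^\top\Delta M$. The difference of the two Ericksen forces, tested with $w$, is therefore

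$$-\int\Delta Z\cdot(w\cdot\nabla M)-\int\Delta N\cdot(w\cdot\nabla Z).$$

The last integral is $O(\|w\|\|Z\|)$ after an integration by parts. The difference of the remaining stresses equals

$$\mathsf C(M)\nabla w-\mathsf B(M)^*\delta\tau+O\big(|Z|+|\Gamma|+|\Gamma|^2\big).$$

Hence

$$
\begin{aligned}
\frac12\frac d{dt}\|w\|^2+c\|\nabla w\|^2\le{}&\int\delta\tau\cdot\mathsf B(M)\nabla w-\int\Delta Z\cdot(w\cdot\nabla M)\\
&+C\|\nabla w\|\big(\|Z\|+\|\Gamma\|+\|\Gamma\|_{L^4}^2\big)+C\big(\|w\|^2+\|Z\|^2\big).
\end{aligned}
$$

The first two terms on the right cancel against the corresponding terms for the magnetization.

*The deformation tensor.* We have

$$
\begin{aligned}
\frac12\frac d{dt}\|\Gamma\|^2+\kappa\|\nabla\Gamma\|^2&=\int(\nabla w\,F+\nabla v\,\Gamma-w\cdot\nabla G):\Gamma\\
&\le C\|\nabla w\|\big(\|\Gamma\|+\|\Gamma\|_{L^4}^2\big)+C\big(\|\Gamma\|^2+\|w\|^2\big).
\end{aligned}
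$$

Here $\|\Gamma\|_{L^4}^2\le C\|\Gamma\|\|\Gamma\|_{H^1}$, and $\|\Gamma\|=o(1)$ by (3.7).

Adding these estimates and $\Lambda$ times (6.2), and using Young's inequality and (3.7), we arrive at

$$\mathcal E'+c\,\mathcal D\le C(\mathcal E_++\lambda\ell)+|I_1|+|I_2| . \tag{6.3}$$

Since $\|\nabla Z\|\le C$, the right-hand side is bounded by a constant $C_2$. Fix $K_1\ge1$ such that $cK_1^2\ge2C_2$. If $\mathsf d>K_1$, then $\mathcal E'+\frac c2\mathcal D\le0$ and $\mathcal D\ge1\ge\ell^{-6}$, so (3.8) holds.

*The two critical integrals.* Assume now that $\mathsf d\le K_1$. We split $I_1$ and $I_2$ with the cut-off function $\chi$ from the proof of Lemma 3.4.

Since $M\cdot Y_N=Z\cdot Y_N$, both integrands are bounded by $C(|\nabla Z|^2+|Z|^2)$. By (3.4) and (3.7), the parts containing $1-\chi$ are at most $C(\mathcal E_++\lambda\ell)$.

Up to errors $O(\rho)$, the parts containing $\chi$ are

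$$\int\chi\,\nabla v:\Phi(M)\qquad\text{and}\qquad\int\chi\,|\nabla M|^2M\cdot Y_N .$$

By (2.3) and (5.5), the first is at most $C\|\Psi(M)\|_{L^2(B_{2\rho})}\le C\lambda^{1/4}$ in absolute value.

In the second we substitute $|\nabla M|^2M=\tau(M)-\Delta M$. It becomes

$$\int\chi\,\tau(M)\cdot Y_N+\int\nabla M:\nabla(\chi Y_N).$$

Since $\|\nabla\chi\|\le C$, (3.5) bounds this expression in absolute value by

$$C\rho+C\|\nabla M\|_{L^2(B_{2\rho}\setminus B_\rho)}\le C\lambda^{2\gamma}.$$

Thus (6.3) becomes

$$\mathcal E'+c\,\mathcal D\le C(\mathcal E_++\lambda^{2\gamma}). \tag{6.4}$$

Finally, (3.6) and $|\Psi(N)(\xi)|\ge a$ imply

$$c\,\ell^{-6}\le\eta^2\le C(\mathcal D+\mathcal E_++\lambda^{2\gamma}).$$

We add a small multiple of this inequality to (6.4). Since $\lambda^{2\gamma}=o(1)\,\ell^{-6}$, the terms containing $\lambda^{2\gamma}$ are absorbed, and (3.8) follows. ∎

## References

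[1] A. Bahri, J.-M. Coron, *On a nonlinear elliptic equation involving the critical Sobolev exponent: the effect of the topology of the domain*, Comm. Pure Appl. Math. 41 (1988).

[2] B. Benešová, J. Forster, C. Liu, A. Schlömerkemper, *Existence of weak solutions to an evolutionary model for magnetoelasticity*, SIAM J. Math. Anal. 50 (2018).

[3] A. Bernand-Mantel, C. B. Muratov, T. M. Simon, *A quantitative description of skyrmions in ultrathin ferromagnetic films and rigidity of degree ±1 harmonic maps from $\mathbb R^2$ to $\mathbb S^2$*, Arch. Ration. Mech. Anal. 239 (2021).

[4] M. Bertsch, R. Dal Passo, R. van der Hout, *Nonuniqueness for the heat flow of harmonic maps on the disk*, Arch. Ration. Mech. Anal. 161 (2002).

[5] H. Brezis, J.-M. Coron, *Large solutions for harmonic maps in two dimensions*, Comm. Math. Phys. 92 (1983).

[6] H. Brezis, J.-M. Coron, E. H. Lieb, *Harmonic maps with defects*, Comm. Math. Phys. 107 (1986).

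[7] K.-C. Chang, W.-Y. Ding, R. Ye, *Finite-time blow-up of the heat flow of harmonic maps from surfaces*, J. Differential Geom. 36 (1992).

[8] J. Dávila, M. del Pino, J. Wei, *Singularity formation for the two-dimensional harmonic map flow into $S^2$*, Invent. Math. 219 (2020).

[9] F. De Anna, J. Kortum, A. Schlömerkemper, *Struwe-like solutions for an evolutionary model of magnetoviscoelastic fluids*, J. Differential Equations 309 (2022).

[10] H. Du, T. Huang, C. Wang, *Weak compactness property of simplified nematic liquid crystal flows in dimension two*, Math. Z. 302 (2022).

[11] M.-C. Hong, *Global existence of solutions of the simplified Ericksen–Leslie system in dimension two*, Calc. Var. Partial Differential Equations 40 (2011).

[12] J. Huang, F. Lin, C. Wang, *Regularity and existence of global solutions to the Ericksen–Leslie system in $\mathbb R^2$*, Comm. Math. Phys. 331 (2014).

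[13] N. Jiang, H. Liu, Y.-L. Luo, *On well-posedness of an evolutionary model for magnetoelasticity: hydrodynamics of viscoelasticity and Landau–Lifshitz–Gilbert systems*, J. Differential Equations 367 (2023).

[14] M. Kalousek, J. Kortum, A. Schlömerkemper, *Mathematical analysis of weak and strong solutions to an evolutionary model for magnetoviscoelasticity*, Discrete Contin. Dyn. Syst. Ser. S 14 (2021).

[15] J. Kortum, *Concentration-cancellation in the Ericksen–Leslie model*, Calc. Var. Partial Differential Equations 59 (2020).

[16] C.-C. Lai, F. Lin, C. Wang, J. Wei, Y. Zhou, *Finite time blowup for the nematic liquid crystal flow in dimension two*, Comm. Pure Appl. Math. 75 (2022).

[17] J. Li, E. S. Titi, Z. Xin, *On the uniqueness of weak solutions to the Ericksen–Leslie liquid crystal model in $\mathbb R^2$*, Math. Models Methods Appl. Sci. 26 (2016).

[18] F. Lin, J. Lin, C. Wang, *Liquid crystal flows in two dimensions*, Arch. Ration. Mech. Anal. 197 (2010).

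[19] M. Struwe, *On the evolution of harmonic mappings of Riemannian surfaces*, Comment. Math. Helv. 60 (1985).

[20] P. Topping, *Reverse bubbling and nonuniqueness in the harmonic map flow*, Int. Math. Res. Not. (2002).

[21] P. Topping, *Repulsion and quantization in almost-harmonic maps, and asymptotics of the harmonic map flow*, Ann. of Math. 159 (2004).

[22] J. B. van den Berg, J. F. Williams, *(In-)stability of singular equivariant solutions to the Landau–Lifshitz–Gilbert equation*, European J. Appl. Math. 24 (2013).

[23] M. Wang, W. Wang, *Global existence of weak solution for the 2-D Ericksen–Leslie system*, Calc. Var. Partial Differential Equations 51 (2014).

[24] W. Wang, P. Zhang, Z. Zhang, *Well-posedness of the Ericksen–Leslie system*, Arch. Ration. Mech. Anal. 210 (2013).

[25] J. Wei, Q. Zhang, Y. Zhou, *Finite-time singularity formations for the Landau–Lifshitz–Gilbert equation in dimension two*, arXiv:2210.05800.
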